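\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\iu}{\mathbf{i}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The sharp growth rate in the discrete Remez-type inequality\\ on the polytorus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(d,K)$ be the least constant such that $\|f\|_{\T^n}\le C(d,K)\|f\|_{\Om_K^n}$ for all $n$ and all analytic polynomials of degree at most $d$ and individual degree at most $K-1$, where $\Om_K$ is the group of $K$-th roots of unity. The best previous bound was $(\mathcal O(\log K))^d$.

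We determine $C(d,K)$ for every $K$, up to a factor independent of $d$. It is comparable to $\gamma_K^d$ for an explicit number $\gamma_K=1+(1+o(1))K^{-1}\log K$, and it never exceeds $(3K)^{d/K}$. For roots of unity this answers a question of Becker, Klein, Slote, Volberg and Zhang. We also find the order of $C(d,K)$ when $d/K$ is bounded, and prove that $C(d,2)/(1+\sqrt2)^d\to1$.

The upper bound comes from an analytic family of probability measures on $\Om_K$. The matching examples come from Clark measures.
\end{abstract}

\section{Introduction}

Fix integers $d\ge1$ and $K\ge2$. Write $\T$ for the unit circle, $\Om_K$ for the group of $K$-th roots of unity, and $\|f\|_X$ for the supremum of $|f|$ on $X$. Call a polynomial \emph{admissible} if it has the form
\[
f(z)=\sum_{\alpha\in\{0,\dots,K-1\}^n,\ |\alpha|\le d}\widehat f(\alpha)z^\alpha,
\qquad |\alpha|=\alpha_1+\dots+\alpha_n .
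\]
Let $C(d,K)$ be the least constant such that
\begin{equation}\label{eq:remez}
\|f\|_{\T^n}\le C(d,K)\,\|f\|_{\Om_K^n}
\end{equation}
for every $n$ and every admissible $f$. Slote, Volberg and Zhang \cite{SVZ} proved that $C(d,K)$ is finite, and later work gave $C(d,K)\le(\mathcal O(\log K))^d$ \cite{KSVZ,DGMMM}. The optimal dependence on $K$ is asked for in \cite[Question 1]{BKSVZ}.

The answer is governed by an elementary inequality in one complex variable,
\begin{equation}\label{eq:def}
|x-x^K|+|x|^K\,|1-x|\le|1-x^K| .
\end{equation}
Let $r_K$ be the radius of the largest closed disk about $0$ on which \eqref{eq:def} holds, and put $\gamma_K=1/r_K$. The inequality is strict at $0$ and fails at $e^{2\pi\iu/K}$. Hence $0<r_K<1$, and equality holds at some point of modulus $r_K$.

\begin{theorem}\label{thm:main}
For all $d\ge1$ and $K\ge2$,
\[
\frac{\gamma_K-1}{8}\,\gamma_K^{\,d}\;\le\; C(d,K)\;\le\;\gamma_K^{\,d}.
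\]
The base satisfies
\[
\gamma_K\le\min\{1+\sqrt2,\,(3K)^{1/K}\},
\qquad
\gamma_K^K\sim\frac{4K}{\log K}\quad(K\to\infty).
\]
For even $K$ it is the unique root greater than $1$ of $(\gamma-1)(\gamma^K-1)=2(\gamma+1)$.
\end{theorem}

Thus $\gamma_K$ is the smallest possible base of the exponential in \eqref{eq:remez}. Rather than growing with $K$, it tends to $1$, and every admissible polynomial obeys
\[
\|f\|_{\T^n}\le(3K)^{d/K}\|f\|_{\Om_K^n}.
\]

The two sides of Theorem \ref{thm:main} differ by a factor of order $K/\log K$. This matters most when $d$ is comparable to $K$, and there we can find the true order. We write $t_+=\max\{t,0\}$. The symbols $\lesssim_A$ and $\asymp_A$ denote comparisons whose constants depend only on $A$.

\begin{theorem}\label{thm:bounded}
Let $A\ge1$ be an integer. For $1\le d\le AK$,
\[
C(d,K)\;\asymp_A\; B(d,K):=\log\frac{eK}{1+(K-d)_+}+\sum_{a\ge1}(d-aK)_+^{\,a}.
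\]
\end{theorem}

\begin{rem}
In particular $C(K-1,K)\asymp\log K$. So Bernstein's logarithmic bound \cite{B} for sampling a polynomial of degree less than $K$ on $\Om_K$ holds in all dimensions, with an absolute constant. The behavior changes immediately afterwards: $C(2K,K)\asymp K$. Also $C(K,K)/\gamma_K^K\asymp K^{-1}\log^2K$, so the prefactor in Theorem \ref{thm:main} is optimal up to a factor $\mathcal O(\log K)$.
\end{rem}

On the Boolean cube the upper bound is asymptotically an equality. This settles a problem left open in \cite{CNS}.

\begin{theorem}\label{thm:binary}
$C(d,2)/(1+\sqrt2)^d\to1$ as $d\to\infty$.
\end{theorem}

For $K\ge3$ we do not determine whether $C(d,K)/\gamma_K^d$ converges. Nor do we find $C(d,K)$ up to absolute constants when $K$ and $d/K$ are both large.

Theorems \ref{thm:main} and \ref{thm:binary} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:bounded} in Section \ref{sec:bounded}.

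\subsection{Functions on $\Om_K^n$ and their homogeneous parts}

The upper bound is proved by an interpolation formula, so it applies to other norms. Below, $L^p$ norms refer to Haar probability measure, and $f_k$ is the $k$-homogeneous part of $f$.

\begin{corollary}\label{cor:Lp}
For admissible $f$, $1\le p\le\infty$ and $0\le k\le d$,
\[
\|f\|_{L^p(\T^n)}\le\gamma_K^d\|f\|_{L^p(\Om_K^n)},
\qquad
\|f_k\|_{L^p(\Om_K^n)}\le\gamma_K^d\|f\|_{L^p(\Om_K^n)}.
\]
For $p=\infty$, the base $\gamma_K$ cannot be lowered in either inequality.
\end{corollary}

The first inequality was proved in \cite{BKSVZ} with constant $d\,(\mathcal O(\log K))^d$. As in \cite{SVZ}, one may also transfer the Bohnenblust--Hille inequality from $\T^n$ to $\Om_K^n$, now at a cost of at most $(3K)^{d/K}$. This is of interest for large $K$. For fixed $K$, subexponential Bohnenblust--Hille bounds have been obtained by other means \cite{PR}.

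\subsection{Earlier work and sources of the method}

\subsubsection*{Bounds for $C(d,K)$}
The estimate $C(d,2)\le(1+\sqrt2)^d$ follows from Klimek's inequality for the real cube \cite{Kl}, as noted in \cite{DMP}. Casta\~no-Mar\'in, N\'u\~nez-Alarc\'on and Santos \cite{CNS} showed that this base is optimal, and that $\liminf_d C(d,2)/(1+\sqrt2)^d\ge0.847$.

For general $K$, the first proof \cite{SVZ} gave no explicit constant. Becker, Klein, Slote, Volberg and Zhang \cite{BKSVZ} obtained $(\mathcal O(\log K))^{2d}$ and treated general product sampling sets, which we do not consider. The bound $(\mathcal O(\log K))^{d}$ is due to Klein, Slote, Volberg and Zhang \cite{KSVZ}. Defant, Galicer, Mansilla, Masty\l o and Muro \cite[Theorem 2.2]{DGMMM} showed that it persists when $d$ only bounds the number of variables in each monomial. For $d<K$ they also state a bound of order $K/(K-d)$. In the other direction, products of univariate extremizers give $C(d,K)\ge(c\log K)^{\lfloor d/(K-1)\rfloor}$; see \cite{BKSVZ}.

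\subsubsection*{Techniques}
Testing $f$ against products of probability measures with prescribed moments is the first step of \cite{SVZ}. We let these measures depend on a parameter $w\in\T$ and continue their moments analytically in $w$. For $K=2$ this amounts to the Joukowski map, which underlies the results of Lundin \cite{L} and Klimek \cite{Kl}. Lemma \ref{lem:lift} is a standard symmetrization, and its case $K=2$ is in \cite{CNS}. The measures $\sigma$ in Step 3 are Clark measures \cite{Cl}. The proof of Theorem \ref{thm:binary} borrows the use of outer functions from the theory of extremal polynomials \cite{W}. Section \ref{sec:bounded} uses classical constructions of Fej\'er and P\'olya, for which see \cite{Z}.

\section{The Proof}\label{sec:proof}

In this section $r=r_K$ and $\gamma=\gamma_K$. Theorem \ref{thm:main} is proved in three steps:
\begin{align*}
&\text{Step 1.}\quad C(d,K)\le\gamma^d,\\
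&\text{Step 2.}\quad \text{the estimates for }\gamma,\\
&\text{Step 3.}\quad C(d,K)\ge\tfrac18(\gamma-1)\gamma^d .
\end{align*}
The first and last steps use the same function. For $z\in\T$ and $|x|<1$, put
\[
H_z(x)=\sum_{s\ge0}z^{\,s\bmod K}x^s=\frac{1-(xz)^K}{(1-xz)(1-x^K)} .
\]
With $y=xz$ and $\zeta=z^{-K}$ we have
\begin{equation}\label{eq:b}
1-\frac1{H_z(x)}=b_\zeta(y):=\frac{y-y^K+\zeta y^K(1-y)}{1-y^K}.
\end{equation}
Condition \eqref{eq:def} at a point $y$ of the open unit disk says exactly that $\max_{\zeta\in\T}|b_\zeta(y)|\le1$. Since $|1-1/H|\le1$ is equivalent to $\Re H\ge\frac12$, we get
\begin{equation}\label{eq:pos}
\Re H_z(x)\ge\tfrac12\qquad(z\in\T,\ |x|\le r).
\end{equation}

\subsection{Step 1}

\begin{prop}[Interpolation formula]\label{prop:interp}
For each $z\in\T^n$ there are numbers $c_\xi$, $\xi\in\Om_K^n$, such that $\sum_\xi|c_\xi|\le\gamma^d$ and $f(z)=\sum_\xi c_\xi f(\xi)$ for all admissible $f$.
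\end{prop}

The proposition rests on a construction in one variable.

\begin{lemma}\label{lem:family}
For $z,w\in\T$ there is a probability measure $\mu_{z,w}$ on $\Om_K$, continuous in $w$, whose $m$-th moment for $1\le m\le K-1$ is
\[
\phi_{z,m}(w)=\frac{(1-r^Kw^K)\,(rz/w)^m+(1-r^Kw^{-K})\,(r\bar zw)^{K-m}}{1-r^{2K}} .
\]
As a function of $w\in\C\setminus\{0\}$, $w^m\phi_{z,m}(w)$ is a polynomial, and $\phi_{z,m}(r)=z^m$.
\end{lemma}

\begin{proof}
The last sentence is clear from the formula. By \eqref{eq:pos}, the function
\[
h(v)=2\Re H_z(r\bar v)-1=1+\sum_{s\ge1}r^s\big(z^{\,s\bmod K}v^{-s}+\bar z^{\,s\bmod K}v^{s}\big)
\]
is nonnegative on $\T$. Averaging over $\Om_K$ selects residue classes of $s$. Summing geometric series gives
\begin{align*}
\frac1K\sum_{\xi\in\Om_K}h(\xi w)&=\frac{1-r^{2K}}{(1-r^Kw^K)(1-r^Kw^{-K})}>0,\\
\frac1K\sum_{\xi\in\Om_K}\xi^mh(\xi w)&=\frac{(rz/w)^m}{1-r^Kw^{-K}}+\frac{(r\bar zw)^{K-m}}{1-r^Kw^K}\qquad(1\le m\le K-1).
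\end{align*}
Let $\mu_{z,w}(\{\xi\})$ be proportional to $h(\xi w)$, and divide the second line by the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interp}]
Put $\phi_{z,0}=1$ and
\[
F(w)=\sum_\alpha\widehat f(\alpha)\prod_{j=1}^n\phi_{z_j,\alpha_j}(w).
\]
By Lemma \ref{lem:family}, $w^dF(w)$ is a polynomial and $F(r)=f(z)$. For $w\in\T$ we have $F(w)=\int f\,d\mu_w$, where $\mu_w=\mu_{z_1,w}\times\dots\times\mu_{z_n,w}$. The Poisson formula for $w^dF(w)$ at the point $r$ reads
\[
f(z)=r^{-d}\int_\T w^d\Big(\int_{\Om_K^n}f\,d\mu_w\Big)\frac{1-r^2}{|w-r|^2}\,\frac{|dw|}{2\pi}.
\]
The right side is the integral of $f$ against a complex measure on $\Om_K^n$. This measure does not depend on $f$, and its total variation is at most $r^{-d}$.
\end{proof}

\subsection{Step 2}

\begin{lemma}\label{lem:r}
We have
\begin{equation}\label{eq:r}
\big(2+(1+r)\cos(\pi/K)\big)\,r^K\le1-r\le(3+r)\,r^K,
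\end{equation}
with equality on the right if $K$ is even.
\end{lemma}

\begin{proof}
At a point of modulus $r$ where \eqref{eq:def} is an equality, the triangle inequality gives $1-r^K\le r+r^K+r^K(1+r)$. This is the right inequality. If $K$ is even, \eqref{eq:def} at $x=-r$ gives its reverse, which also implies the left inequality.

If $K$ is odd, take $x=-re^{\pi\iu/K}$, so that $x^K=r^K$. Then $|x-x^K|\ge r+r^K\cos(\pi/K)$ and $|1-x|\ge1+r\cos(\pi/K)$. Substituting in \eqref{eq:def} gives the left inequality.
\end{proof}

The assertions about $\gamma$ in Theorem \ref{thm:main} follow. For even $K$, the equality in \eqref{eq:r} is $\gamma^{K+1}-\gamma^K-3\gamma-1=0$. This is the stated equation, and it has just one positive root by Descartes' rule.

For all $K$ we have $1-r\le(3+r)r^2$, that is, $(r+1)(r^2+2r-1)\ge0$. Thus $\gamma\le1+\sqrt2$, and in particular $\gamma_2^2<6$. If $K\ge3$ and $r^K<1/(3K)$, then \eqref{eq:r} gives $r>1-4/(3K)$. This implies $r^K>(5/9)^3>1/9$, a contradiction. So $\gamma^K\le3K$ for every $K$.

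Consequently $r\to1$ as $K\to\infty$, and \eqref{eq:r} gives $(1-r)\gamma^K\to4$. For $t=K\log\gamma$ this says $te^t\sim4K$. Hence $t\sim\log K$ and $\gamma^K\sim4K/\log K$.

For Step 3 we record that
\begin{equation}\label{eq:r2}
r^K\le\min\Big\{r^2,\frac{1-r}2\Big\}\le\frac14,
\qquad
(\gamma-1)\gamma^{K-1}\le4 .
\end{equation}

\subsection{Step 3}

Let $\M\subset\C^{K-1}$ be the set of moment vectors $u=(\int\xi^m\,d\mu)_{m=1}^{K-1}$ of probability measures $\mu$ on $\Om_K$. Put $u(z)=(z,z^2,\dots,z^{K-1})$. Give the variable $u_m$ weight $m$. The \emph{weight} of a polynomial in one or several such vectors is the largest total weight of its monomials.

\begin{lemma}[Lifting]\label{lem:lift}
Let $P(u^{(1)},\dots,u^{(p)})$ have weight at most $d$, and let $z_1,\dots,z_p\in\T$. Then
\[
|P(u(z_1),\dots,u(z_p))|\le C(d,K)\,\|P\|_{\M^p}.
\]
\end{lemma}

\begin{proof}
Split $n=pq$ variables into blocks $I_1,\dots,I_p$ of size $q\ge d$. Replace each monomial $u^{(i_1)}_{m_1}\cdots u^{(i_k)}_{m_k}$ of $P$ by the average of $x_{j_1}^{m_1}\cdots x_{j_k}^{m_k}$ over \emph{distinct} indices $j_1\in I_{i_1},\dots,j_k\in I_{i_k}$. This produces an admissible polynomial $f$. At the point equal to $z_i$ on each block $I_i$, its value is $P(u(z_1),\dots,u(z_p))$.

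Now let $x\in\Om_K^n$. If we averaged over all indices, we would obtain the value of $P$ at the moment vectors of the empirical measures of the $p$ blocks of $x$. Tuples with a repeated index form a proportion at most $d^2/q$ of all tuples. Hence $\|f\|_{\Om_K^n}\le\|P\|_{\M^p}+\mathcal O_P(1/q)$. Let $q\to\infty$.
\end{proof}

We next construct polynomials that are bounded on $\M$. Fix $\beta\in\T$, put $U(x)=1+u_1x+\dots+u_{K-1}x^{K-1}$, and expand
\begin{equation}\label{eq:R}
R_u(x)=\frac{U(x)}{(1-\beta)U(x)+\beta(1-x^K)}=\sum_{s\ge0}c_s(u)\,x^s .
\end{equation}
The denominator has constant term $1$, and each $u_m$ is accompanied by $x^m$. So $c_s$ is a polynomial of weight at most $s$.

\begin{lemma}\label{lem:clark}
For each $u\in\M$ there is a probability measure $\sigma$ on $\T$ such that $c_s(u)=\int t^s\,d\sigma(t)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
If $u$ is the moment vector of $\mu$, then
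\[
\Psi(x):=\frac{U(x)}{1-x^K}=\int\frac{d\mu(\xi)}{1-\xi x}
\]
has real part greater than $\frac12$ for $|x|<1$. Thus $|1-1/\Psi|<1$ there. It follows that $R_u=\big(1-\beta(1-1/\Psi)\big)^{-1}$ is analytic in the disk, with $\Re R_u>\frac12$ and $R_u(0)=1$. By the Herglotz theorem, $R_u(x)=\int(1-tx)^{-1}d\sigma(t)$ for a probability measure $\sigma$ on $\T$.
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
$C(d,K)\ge\frac18(\gamma-1)\gamma^d$.
\end{prop}

\begin{proof}
For $d<K$ this follows from \eqref{eq:r2} and $C(d,K)\ge1$. Assume $d\ge K$.

Take $y_0$ with $|y_0|=r$ at which \eqref{eq:def} is an equality. Choose $\zeta\in\T$ with $|b_\zeta(y_0)|=1$, and $z\in\T$ with $z^{-K}=\zeta$. Use $\beta=1/b_\zeta(y_0)$ in \eqref{eq:R}. For $u=u(z)$ we have $U(x)/(1-x^K)=H_z(x)$. So \eqref{eq:b} gives, with $y=xz$,
\[
R_{u(z)}(x)=\frac{1-y^K}{D(y)},
\qquad
D(y)=1-y^K-\beta\big(y-y^K+\zeta y^K-\zeta y^{K+1}\big).
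\]
By our choices $D(y_0)=0$. Hence $E(y)=D(y)/(1-y/y_0)=\sum_{k=0}^KE_ky^k$ is a polynomial. On $\T$ we have $|D|\le6$ and $|1-y/y_0|\ge\gamma-1$, so $\|E\|_\T\le6/(\gamma-1)$.

Let $P(u)$ be the coefficient of $x^d$ in $E(xz)R_u(x)$:
\[
P(u)=\sum_{k=0}^KE_kz^kc_{d-k}(u).
\]
It has weight at most $d$. For $u\in\M$, Lemma \ref{lem:clark} gives
\[
|P(u)|=\Big|\int t^dE(z/t)\,d\sigma(t)\Big|\le\frac6{\gamma-1}.
\]
On the other hand, $E(xz)R_{u(z)}(x)=(1-y^K)/(1-y/y_0)$. Since $d\ge K$, \eqref{eq:r2} gives
\[
|P(u(z))|=\big|y_0^{-d}(1-y_0^K)\big|\ge\tfrac34\gamma^d .
\]
Apply Lemma \ref{lem:lift} with $p=1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
Apply Proposition \ref{prop:interp} to the translates $f(\,\cdot\,\eta)$, $\eta\in\Om_K^n$, where the product is coordinatewise. Minkowski's inequality gives
\[
\|f(z\,\cdot\,)\|_{L^p(\Om_K^n)}\le\gamma^d\|f\|_{L^p(\Om_K^n)}\qquad(z\in\T^n).
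\]
Taking the $L^p$ norm in $z$ proves the first inequality. The second follows from $f_k(\eta)=\int_\T f(t\eta)\,t^{-k}\,|dt|/2\pi$.

The examples of Proposition \ref{prop:lower} are large at a diagonal point, and $|f(z,\dots,z)|\le\sum_{k\le d}|f_k(1,\dots,1)|$. So for $p=\infty$ and $d\ge K$, the best constant in the second inequality, over all $k$, is at least $(\gamma-1)\gamma^d/(8d+8)$.
\end{proof}

\subsection{Aside: the exact asymptotics for $K=2$}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Here $\gamma=1+\sqrt2$ and $\M=[-1,1]$. Fix $0<\eps<\frac14$. Choose a polynomial $g$ with
\[
\|g\|_\T\le1,\qquad |g(\pm1)|<\eps,\qquad |g(v)|>1-\eps\ \text{ for }|v|\le\tfrac12 .
\]
A high Fej\'er mean of $((1-v^2)/2)^\delta$, with $\delta>0$ small, will do. Put $k=\lfloor d/2\rfloor$, $N=\lfloor d/4\rfloor$ and $\psi=d^{-3/4}$, and define
\[
V(v)=\frac1{2N+1}\sum_{|s|\le N}v^s,
\qquad
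Q(w_1,w_2)=w_1^{d-k}w_2^{k}\;V\!\big(e^{\iu\psi}w_2/w_1\big)\,g(1/w_1).
\]
For large $d$, $Q$ is a polynomial of degree at most $d$ and individual degree at most $3d/4+1$, with $\|Q\|_{\T^2}\le1$. Summing over the four choices of signs, set
\[
P(u_1,u_2)=\sum Q(w_1^{\pm1},w_2^{\pm1}),\qquad u_i=\tfrac12(w_i+w_i^{-1}).
\]
A monomial of $Q$ contributes a product of Chebyshev polynomials, so $P$ is a polynomial of degree at most $d$.

Let $w_i=e^{\iu\theta_i}$ with $\theta_i$ real. In the four terms, $V$ is evaluated at the angles $\psi\pm\theta_1\pm\theta_2$. Call a term \emph{active} if its angle is within $\psi/2$ of $2\pi\Z$. An inactive term is $\mathcal O(1/(d\psi))=o(1)$. Two terms that differ in both signs cannot both be active, because their angles add up to $2\psi$. If two active terms differ in one sign, adding or subtracting their angles shows that $2\theta_1$ is within $3\psi$ of $2\pi\Z$. In that case $|g(w_1^{\pm1})|<\eps$ for large $d$, so $|P|\le4\eps<1$. In every other case at most one term is active. Therefore
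\[
\|P\|_{[-1,1]^2}\le1+o(1).
\]

Now take $w_1=\iu\gamma$ and $w_2=\iu\gamma e^{-\iu\psi}$. Then $u_1=\iu$ and $|u_2|^2=1+\sin^2\psi$. We have $|Q(w_1,w_2)|>(1-\eps)\gamma^d$. In each of the other three terms one argument lies in the unit disk, so the maximum principle bounds that term by $\gamma^{3d/4+1}$. The maximum principle and Lemma \ref{lem:lift} now give
\[
(1-\eps-o(1))\gamma^d\le|P(u_1,u_2)|\le|u_2|^d\,\|P\|_{\T^2}\le(1+o(1))\,C(d,2),
\]
since $d\psi^2\to0$. As $\eps$ is arbitrary and $C(d,2)\le\gamma^d$, the theorem follows.
\end{proof}

\section{Degrees Comparable to $K$}\label{sec:bounded}

We now prove Theorem \ref{thm:bounded}. Throughout this section $d\le AK$, and implicit constants may depend on $A$.

\subsection{The lower bound}

Clearly $C(d,K)$ is nondecreasing in $d$. Multiplying polynomials in disjoint sets of variables shows that $C(d+d',K)\ge C(d,K)\,C(d',K)$.

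Let $z=e^{\pi\iu/K}$ and $\ell\ge0$. The polynomial
\[
P(u)=(1-u_1u_{K-1})\sum_{i=0}^{\ell}(\bar zu_1)^i
\]
has weight $K+\ell$. On $\M$ we have $u_{K-1}=\overline{u_1}$ and $|u_1|\le1$, so $|P|\le2$ there. Since $P(u(z))=2(\ell+1)$, Lemma \ref{lem:lift} gives $C(K+\ell,K)\ge\ell+1$. Hence, whenever $d>aK$,
\[
C(d,K)\ge C\big(K+\lfloor(d-aK)/a\rfloor,K\big)^a\ge a^{-a}(d-aK)^a .
\]

For the logarithmic term put $m_0=\max\{K-d,1\}$. Since $C(d,K)\ge1$, we may assume $m_0\le K/4$. The polynomial
\[
f(x)=\sum_{m_0\le m\le K/4}\frac{x^m-x^{K-m}}m
\]
is admissible. It is bounded on $\Om_K$ by an absolute constant, because the partial sums of $\sum m^{-1}\sin m\theta$ are uniformly bounded. Moreover $f(z)=\sum 2m^{-1}\cos(\pi m/K)\ge\log(K/4m_0)$. Altogether $C(d,K)\gtrsim B(d,K)$.

\subsection{The upper bound}

By Theorem \ref{thm:main} we may assume $K\ge12(A+1)$. Let $N_0\ge2$ be the power of two with
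\[
\frac{K}{6(A+1)}<N_0\le\frac{K}{3(A+1)} .
\]

\begin{prop}\label{prop:window}
If $d=aK+\ell\le AK$ with $a\ge1$ and $|\ell|\le N_0$, then $C(d,K)\lesssim B(d,K)$.
\end{prop}

This suffices. If $d<K-N_0$, raise it to $K-N_0$, where $B\lesssim1$. If $aK+N_0<d<(a+1)K-N_0$ with $a\ge1$, raise it to $(a+1)K-N_0$, where $B\lesssim K^a\lesssim(d-aK)^a$. In both cases $C$ does not decrease and $B$ grows by a bounded factor.

To prove the proposition, fix $z\in\T^n$ and an admissible $f$ with $\|f\|_{\Om_K^n}=1$. We will expand $f(z)$ according to the number of exponents that are close to $K$. At most $a$ such exponents fit in a monomial. Only the term with exactly $a$ of them needs a fine estimate.

\subsubsection{Perturbations of a positive kernel}

For $\kappa:\Z\to\C$ supported in $(-K,K)$ and $0\le m<K$, put
\[
\check\kappa(v)=\sum_s\kappa(s)v^s,
\qquad
\kappa[v](m)=\kappa(m)v^m+\kappa(m-K)v^{m-K}.
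\]
For a family $\kappa=(\kappa_1,\dots,\kappa_n)$ of such sequences, put
\[
\Lambda(\kappa;w)=\sum_\alpha\widehat f(\alpha)\prod_j\kappa_j[z_j/w](\alpha_j).
\]
This is a Laurent polynomial in $w$ with a pole of order at most $d$ at $0$. For $v\in\T$, the measure on $\Om_K$ with masses $K^{-1}\check\kappa(v\bar\xi)$ has moments $\kappa[v](m)$. Therefore
\begin{equation}\label{eq:Lambda}
|\Lambda(\kappa;w)|\le1\quad\text{if $w\in\T$, and $\kappa_j(0)=1$ and $\check\kappa_j\ge0$ on $\T$ for all $j$.}
\end{equation}

For an integer $2\le N\le K/3$, let $\rho_N=1-1/N$ and
\[
k_N(s)=\begin{cases}\rho_N^{|s|},&|s|\le N,\\[2pt]\rho_N^N\,(2-|s|/N)_+,&|s|\ge N.\end{cases}
\]
By the maximum principle, a Laurent polynomial $G$ with a pole of order at most $q$ at $0$ satisfies
\begin{equation}\label{eq:max}
|G(\rho_N)|\le\rho_N^{-q}\|G\|_\T\le4^{q/N}\|G\|_\T .
\end{equation}
Write $\Delta^2\nu(s)=\nu(s+1)-2\nu(s)+\nu(s-1)$, and for any integer $L\ge1$ set
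\[
\|\nu\|_L=\frac1L\sum_s|\nu(s)|+L\sum_s|\Delta^2\nu(s)| .
\]
For a family $\nu=(\nu_j)$, the symbol $\|\nu\|_L$ means $\max_j\|\nu_j\|_L$. A single sequence added to a family is added to each member.

\begin{lemma}\label{lem:perturb}
Let $2\le N\le K/3$. Suppose each $\nu_j$ is supported on integers $s\in(-K,K)$ with $s\bmod K\ge N_0$. Write $\Lambda(k_N+t\nu;w)=\sum_bG_b(w)\,t^b$. Then $G_b=0$ for $b>J:=6A(A+1)$, and $\|G_b\|_\T\lesssim\|\nu\|_N^b$ for all $b$.
\end{lemma}

\begin{proof}
Each factor of $t$ requires an exponent $\alpha_j\ge N_0$, and $d/N_0\le J$. This proves the first claim.

We have $\Delta^2k_N(s)\ge0$ for $s\ge1$, and $\Delta^2k_N(s)=\rho_N^{s-1}N^{-2}\ge e^{-1}N^{-2}$ for $1\le s\le N$. Also $k_N(m)=\sum_{s\ge1}\Delta^2k_N(s)\,(s-|m|)_+$. Hence, for $|\theta|\le\pi$,
\[
\check k_N(e^{\iu\theta})\ge\frac1{eN^2}\sum_{s=1}^N\frac{\sin^2(s\theta/2)}{\sin^2(\theta/2)}\gtrsim\min\Big\{N,\frac1{N\theta^2}\Big\}.
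\]
On the other hand, $|\check\nu_j|\le\sum|\nu_j|$ and $|1-e^{\iu\theta}|^2|\check\nu_j(e^{\iu\theta})|\le\sum|\Delta^2\nu_j|$. So $|\check\nu_j|\lesssim\|\nu\|_N\,\check k_N$ on $\T$. By homogeneity it is enough to prove $\|G_b\|_\T\lesssim1$ under the assumption that $|\check\nu_j|\le\frac12\check k_N$ for all $j$.

Put $\nu_j^*(s)=\overline{\nu_j(-s)}$. For $|t|\le1$, the family $k_N+t\nu+\bar t\nu^*$ satisfies the hypothesis of \eqref{eq:Lambda}. So for fixed $w\in\T$,
\[
\Lambda(k_N+t\nu+\bar t\nu^*;w)=\sum_{p\le J}\sum_qg_{p,q}\,t^p\,\bar t^{\,q}
\]
is bounded by $1$ for $|t|\le1$, and $g_{b,0}=G_b(w)$. Write $t=xe^{\iu\varphi}$ with $-1\le x\le1$, and take the $b$-th Fourier coefficient in $\varphi$. The result is $\sum_qg_{b+q,q}\,x^{b+2q}$, a polynomial of degree at most $2J$ that is bounded by $1$ on $[-1,1]$. Its coefficients are therefore $\lesssim1$.
\end{proof}

We will use the following perturbations. If $\eta$ is supported in $[1,L)$ with $L\le N$, put $S_N\eta(s)=\rho_N^{s}\,\eta(-s)$. Then
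\begin{equation}\label{eq:S}
(S_N\eta)[z_j/\rho_N](m)=z_j^{m-K}\eta(K-m),
\qquad
\|S_N\eta\|_N\lesssim\frac NL\|\eta\|_L .
\end{equation}
The identity is immediate. The estimate follows from the Leibniz rule for differences and the inequality $\sum|\eta(s+1)-\eta(s)|\le L\sum|\Delta^2\eta(s)|$.

\subsubsection{The terms of lower order}

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Write $\rho=\rho_{N_0}$. For powers of two $L\le N_0$, define a family $\eta^L$ by
\[
\eta^L_j(s)=(z_j^K-\rho^{2s})\,\chi(s/L)\quad(s\ge1),\qquad \eta_j^L(s)=0\quad(s\le0).
\]
Each member is supported in $[1,L)$. Its second differences are $\mathcal O(L^{-2})$, except at $s=0,1$, where they are $\mathcal O(1)$. The exception disappears in $\eta^{2L}-\eta^L$, because $\chi(s/2L)-\chi(s/L)$ vanishes for $s\le L/2$. Hence
\begin{equation}\label{eq:eta}
\|\eta^L\|_L\lesssim L,\qquad\|\eta^{2L}-\eta^L\|_{2L}\lesssim1\quad(2L\le N_0).
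\end{equation}
Next define
\[
\tau(s)=\rho^{|s|}\Big(\chi\Big(\frac{-s}{N_0}\Big)-\chi\Big(\frac{K-s}{N_0}\Big)\Big),
\qquad
\nu'=\tau-k_{N_0},
\qquad
\nu''=S_{N_0}\eta^{N_0}.
\]
Both $\tau$ and $k_{N_0}$ have $\ell^1$ norm $\mathcal O(N_0)$, and their second differences have $\ell^1$ norm $\mathcal O(1/N_0)$. So $\|\nu'\|_{N_0}\lesssim1$. By \eqref{eq:S} and \eqref{eq:eta}, $\|\nu''\|_{N_0}\lesssim N_0$. The sequence $\nu'$ is supported in $(-2N_0,0)\cup(N_0,K)$, and $\nu''_j$ in $(-N_0,0)$. So both satisfy the support condition of Lemma \ref{lem:perturb}.

For $0\le m<K$ and $s=K-m$ we compute
\begin{equation}\label{eq:tau}
\tau[z_j/\rho](m)=z_j^m\big(1-\chi(s/N_0)\big)+z_j^{-s}\rho^{2s}\chi(s/N_0)=z_j^m-z_j^{-s}\eta_j^{N_0}(s).
\end{equation}
By \eqref{eq:S}, this means $(\tau+\nu_j'')[z_j/\rho](m)=z_j^m$. Consequently
\[
f(z)=\sum_bT_b,\qquad\text{where}\quad\Lambda(\tau+t\nu'';\rho)=\sum_bT_b\,t^b .
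\]
Each factor of $t$ requires an exponent greater than $K-N_0$. Since $(a+1)(K-N_0)>aK+N_0\ge d$, we have $T_b=0$ for $b>a$.

For $|t|=1/N_0$, apply Lemma \ref{lem:perturb} to the family $\nu'+t\nu''$ with $N=N_0$, and then \eqref{eq:max} with $q=d$. This gives $|\Lambda(\tau+t\nu'';\rho)|\lesssim1$. By Cauchy's estimate $|T_b|\lesssim K^b$, so
\begin{equation}\label{eq:low}
|f(z)|\lesssim K^{a-1}+|T_a| .
\end{equation}

\subsubsection{The term of top order}

For a family $\eta$ supported in $[1,N_0)$, define
\[
T[\eta]=\sum_\alpha\widehat f(\alpha)\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=a}}\ \prod_{j\in I}z_j^{\alpha_j-K}\eta_j(K-\alpha_j)\prod_{j\notin I}z_j^{\alpha_j}.
\]
In a nonzero term of $T_a$, the exponents that do not carry a factor of $t$ sum to at most $\ell+aN_0\le K-N_0$. For those exponents \eqref{eq:tau} equals $z_j^{\alpha_j}$. Thus $T_a=T[\eta^{N_0}]$.

\begin{lemma}\label{lem:top}
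If $\max\{\ell,1\}\le L\le N_0$ and $\eta$ is supported in $[1,L)$, then $|T[\eta]|\lesssim\|\eta\|_L^a$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:perturb} with $N=(a+1)L\le K/3$ and $\nu=S_N\eta$. A nonzero term of $G_a$ has $a$ exponents greater than $K-L$ that carry a factor of $t$. These contribute only positive powers of $w$. The remaining exponents sum to at most $\ell+aL\le N$, and for $m\le N$ we have $k_N[z_j/w](m)=(\rho_Nz_j/w)^m$.

So $G_a$ has a pole of order at most $N$ at $0$, and $G_a(\rho_N)=T[\eta]$ by \eqref{eq:S}. Now \eqref{eq:max} and \eqref{eq:S} give $|T[\eta]|\le4\|G_a\|_\T\lesssim\|\eta\|_L^a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
If $\ell>0$, let $L_0$ be the least power of two with $L_0\ge\ell$. Then $|T[\eta^{L_0}]|\lesssim\ell^a$ by Lemma \ref{lem:top} and \eqref{eq:eta}.

If $\ell\le0$, let $L_0$ be the largest power of two not exceeding $\max\{1,|\ell|/a\}$. Then $T[\eta^{L_0}]=0$. Indeed, either $L_0=1$ and $\eta^{L_0}=0$, or any $a$ exponents greater than $K-L_0$ sum to more than $d$. In both cases $L_0\le N_0$ and $L_0\asymp1+|\ell|$.

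Let $L$ be a power of two with $L_0\le L<N_0$. By Lemma \ref{lem:top} at scale $2L$ and \eqref{eq:eta}, the polynomial
\[
t\mapsto T\big[\eta^L+t(\eta^{2L}-\eta^L)\big]
\]
is $\mathcal O(L^a)$ for $|t|\le2L$. By the Schwarz lemma, its values at $0$ and $1$ differ by $\mathcal O(L^{a-1})$. Summing over $L$ and using \eqref{eq:low}, we obtain
\[
|f(z)|\lesssim K^{a-1}+\ell_+^a+\sum_{L_0\le2^p<N_0}2^{p(a-1)} .
\]
For $a=1$ the right side is $\lesssim\ell_++\log\big(eK/(1+|\ell|)\big)$. For $a\ge2$ it is $\lesssim\ell_+^a+K^{a-1}$, and $d-(a-1)K\ge K/2$. In both cases it is $\lesssim B(d,K)$.
\end{proof}

\end{document}
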